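\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The provability logics of all provability predicates\\ over arbitrary metatheories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cl}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\TA}{\mathsf{TA}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\Prov}{\mathrm{Prov}}
\newcommand{\Proof}{\mathrm{Proof}}
\newcommand{\Con}{\mathrm{Con}_T}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Fml}{\mathrm{Fml}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Rf}{\mathrm{Rf}}
\newcommand{\gn}[1]{\ulcorner#1\urcorner}
\newcommand{\num}{\overline}
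\newcommand{\tri}{\triangle}
\newcommand{\N}{\mathsf{N}}
\newcommand{\NR}{\mathsf{NR}}
\newcommand{\NF}{\mathsf{N4}}
\newcommand{\NRF}{\mathsf{NR4}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tS}{\mathsf{S}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\PL}{\mathsf{PL}}
\newcommand{\CA}{\mathcal{C}^{\mathrm{all}}}
\newcommand{\CS}{\mathcal{C}^{\Sigma}}
\newcommand{\CR}{\mathcal{C}^{\mathrm{R}}}
\newcommand{\Nec}{\textup{\textsc{Nec}}}
\newcommand{\Ros}{\textup{\textsc{Ros}}}

\begin{document}

\maketitle

\begin{abstract}
Kurahashi showed that the modal principles which a theory $T$ verifies for all of its provability predicates form the pure logic of necessitation $\N$. He obtained the logics $\NF$, $\NR$, and $\NRF$ by restricting to predicates satisfying $\mathbf{D3}$, to Rosser predicates, or both. We determine the corresponding logics when the principles are verified in an arbitrary consistent extension $U$ of $\PA$, for example in true arithmetic. The logic of all provability predicates does not depend on $U$. For $\Sigma_1$ predicates there are four possibilities. For Rosser predicates the possibilities form a chain of order type $\omega+3$, indexed by the amount of reflection for $T$ that $U$ proves. The classification extends to every recursively enumerable set of derivability conditions that formalize closure properties of consistent theories. When $U$ is recursively enumerable, one predicate and one interpretation suffice.
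\end{abstract}

\section{Introduction}

Fix a consistent extension $T$ of Peano Arithmetic $\PA$ with a primitive recursive set of axioms. A modal principle about provability involves two theories: the theory $T$ whose provability it describes, and the \emph{metatheory} $U$ in which it is verified. For the standard provability predicate, the dependence on $U$ is fully understood. Solovay \cite{Sol} proved that for sound $T$ one obtains the logic $\mathsf{GL}$ when $U=T$, and the logic $\tS$ when $U$ is true arithmetic $\TA$. The classification for arbitrary $T$ and $U$ is due to Artemov, Visser, Japaridze, and Beklemishev, and was completed in \cite{Bek}; see also \cite{AB}.

Kurahashi \cite{Kur24} studied the principles shared by \emph{all} provability predicates. He proved that they form the logic $\N$ of Fitting, Marek, and Truszczy\'nski \cite{FMT}, whose only modal postulate is necessitation. Adding the scheme $\Box A\to\Box\Box A$, the rule $\neg A/\neg\Box A$, or both, gives $\NF$, $\NR$, and $\NRF$. These are the logics of all predicates satisfying the derivability condition $\mathbf{D3}$, of all Rosser predicates, and of all Rosser predicates satisfying $\mathbf{D3}$. Each of the four is attained by a single $\Sigma_1$ predicate and a single interpretation. Kogure and Kurahashi have since proved such theorems for many other derivability conditions \cite{KK1,Kog1,Kog2,KK2,KK3}; the paper \cite{KK2} contains a survey.

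In all these theorems on non-standard predicates, the metatheory is $T$. This choice matters. For instance, $\Box(p\to q)\to(\Box p\to\Box q)$ is true of every $\Sigma_1$ provability predicate, but it is not a theorem of $\N$. We therefore ask for the counterparts of Solovay's second theorem and of the classification theorem.
\begin{itemize}
\item[Q1] Which modal principles are true of all $\Sigma_1$ provability predicates, and which are true of all Rosser predicates?
\item[Q2] Which logics arise when $U$ ranges over all consistent extensions of $\PA$?
\end{itemize}

Theorem \ref{main} answers both questions. It assumes nothing about the soundness of $T$ or $U$, the complexity of $U$, or the relation between $T$ and $U$. To each of Kurahashi's logics $L$ we attach explicitly axiomatized logics
\[
L=L_0\subsetneq L_1\subsetneq L_2\subsetneq\cdots\subsetneq L_\omega\subsetneq L_\tD\subsetneq L_\tS .
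\]
For predicates subject to no further condition, the answer is as follows.
\begin{itemize}
\item The logic of all provability predicates is $\N$ for every $U$, even for $\TA$.
\item The logic of all $\Sigma_1$ provability predicates is $\N$, $\N_1$, $\N_\tD$, or $\N_\tS$. It is $\N$ exactly when some true $\Pi_1$ sentence is unprovable in $U$.
\item The logic of all Rosser predicates is $\NR_\tau$, where $\tau$ measures how much reflection for $T$ is provable in $U$. It is $\NR$ exactly when $U$ does not prove the consistency of $T$.
\end{itemize}
For sound $T$, the answers to Q1 are $\N_\tS$ and $\NR_\tS$. The logic $\N_\tS$ is generated, by modus ponens alone, from the tautologies, their necessitations, and the schemes
\[
\Box(A\to B)\to(\Box A\to\Box B),\qquad \Box A\to\Box\Box A,\qquad \Box A\to A.
\]
For $\NR_\tS$ one adds $\Box\neg A\to\Box\neg\Box A$. The case $U=T$ of Theorem \ref{main} gives back the uniform completeness theorems of \cite[Sections 4--7]{Kur24}.

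We prove the classification for any recursively enumerable (r.e.) set of derivability conditions in the sense of Definition \ref{dc}. This covers every combination of the conditions in \cite[Table 1]{KK2}. In this generality the logics are described by a fixed-point rule, modeled on Smory\'nski's diagonalization rule \cite{Smo}. We show that the rule is redundant for Kurahashi's four logics. We do not cover conditions that can be false of a $\Sigma_1$ provability predicate, such as the scheme $\Box\Box A\to\Box A$ studied in \cite{Kog1}.

Rosser provability was analyzed in richer modal languages, which also express standard provability, by Guaspari and Solovay \cite{GS} and by Shavrukov \cite{Sha}. The logic $\NR_\tS$ is a unimodal counterpart of the truth version of the Guaspari--Solovay logic (see \cite[Chapter 6]{Smo}). From \cite{GS} we take the idea of rearranging proofs once an inconsistency has appeared. Defining predicates from propositional truth assignments goes back to Arai \cite{Ara} and Kurahashi \cite{Kur20}, and the order in which our Rosser predicates list formulas is that of \cite[Section 6]{Kur24}. The additional difficulty here is that a formula has to be refuted in a model of arithmetic that is given in advance.

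Section \ref{pre} fixes the terminology. Section \ref{logics} introduces the logics $L_\tau$ and states the main theorem. Section \ref{sound} proves soundness, Section \ref{constr} constructs the predicates, and Section \ref{compl} proves completeness.

\section{Preliminaries}\label{pre}

All arithmetical theories are in the language of $\PA$. The theory $T$ is as above, and $U$ is any consistent theory containing $\PA$. We use a natural G\"odel numbering in which $0$ codes nothing and the code of a formula exceeds both the codes of its proper subformulas and the values of its numerals. Let $\Proof_T(x,y)$ be the usual primitive recursive formula saying that $y$ is a $T$-proof of $x$, and let $\Prov_T(x)$ be $\exists y\,\Proof_T(x,y)$. We abbreviate $\Prov_T(\gn{\varphi})$ by $\tri\varphi$. In arithmetic, $\bot$ stands for $0=1$ and $\Con$ for $\neg\tri\bot$. We use formalized $\Sigma_1$-completeness and the formalized L\"ob theorem for $\tri$.

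The next two notions are those of \cite{Kur24}. A formula $\PR(x)$ is a \emph{provability predicate} of $T$ if the formulas $\varphi$ with $\PA\vdash\PR(\gn{\varphi})$ are exactly the theorems of $T$. A \emph{Rosser predicate} of $T$ is a formula
\[
\exists y\,\bigl(\Fml(x)\land\Prf(x,y)\land\forall z<y\,\neg\Prf(\dot\neg x,z)\bigr).
\]
Here $\Fml(x)$ says that $x$ is a formula, and $\Prf$ is a primitive recursive formula that agrees with $\Proof_T$ on standard formulas and numbers. It is also required that $\PA$ prove that $\exists y\,\Prf(x,y)$ and $\Prov_T(x)$ hold of the same formulas. Rosser predicates are $\Sigma_1$ provability predicates, and for them $T\vdash\neg\varphi$ implies $\PA\vdash\neg\PR(\gn{\varphi})$.

\begin{fact}[{\cite[Lemma 2.5]{Sha}}]\label{ros}
For every Rosser predicate $\PR$ and every sentence $\varphi$, $\PA$ proves
\[
\Con\to(\PR(\gn{\varphi})\leftrightarrow\tri\varphi),\qquad
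\tri\varphi\to\tri\PR(\gn{\varphi}),\qquad
\tri\neg\varphi\to\tri\neg\PR(\gn{\varphi}).
\]
\end{fact}

Modal formulas are built from variables $p_0,p_1,\dots$ by $\bot,\neg,\land,\lor,\to,\Box$, and $\Sub(A)$ is the set of subformulas of $A$. A formula is \emph{modalized} if it is a Boolean combination of formulas of the form $\Box A$. A \emph{valuation} $v$ gives arbitrary truth values to the variables and to the formulas $\Box A$, and is extended by the truth tables. Consistency and tautological consequence (t.c.) of modal formulas refer to valuations. We put
\[
\Gamma_v=\{A\mid v\models\Box A\}.
\]
An \emph{interpretation based on} $\PR$ is a map $f$ from modal formulas to arithmetical sentences that commutes with the connectives, including $\bot$, and sends $\Box A$ to $\PR(\gn{f(A)})$.

A derivability condition demands that some true closure property of provability be provable. We make this precise as follows.

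\begin{defn}\label{dc}
A \emph{derivability condition} is a modal rule $A_1,\dots,A_k/B$, with $k\ge0$ and $B$ modalized, which has the following property: $v\models B$ whenever $\Gamma_v$ is consistent, is closed under t.c.\ and under $C\mapsto\Box C$, and contains $A_1,\dots,A_k$.
\end{defn}

This property is preserved by substitution. Examples are the rules $\Nec$: $A/\Box A$ and $\Ros$: $\neg A/\neg\Box A$, the rules $A\to B/\Box A\to\Box B$ and $A\leftrightarrow B/\Box A\leftrightarrow\Box B$, and the schemes
\begin{gather*}
\Box(A\to B)\to(\Box A\to\Box B),\qquad \Box A\land\Box B\to\Box(A\land B),\\
\neg\Box\bot,\qquad\neg(\Box A\land\Box\neg A),\qquad\Box^nA\to\Box^mA\quad(1\le n\le m).
\end{gather*}
The scheme $\Box A\to\Box\Box A$, which expresses $\mathbf{D3}$, is denoted by $\mathsf4$.

\emph{From now on, $\Lambda$ is an r.e.\ set of derivability conditions containing $\Nec$.} An \emph{instance} of $\Lambda$ for $\PR$ is the image $\varphi_1,\dots,\varphi_k/\psi$ of a rule of $\Lambda$ under an interpretation based on $\PR$.

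\begin{defn}\label{classes}
A provability predicate $\PR$ \emph{satisfies} $\Lambda$ if $\PA\vdash\psi$ for every instance $\varphi_1,\dots,\varphi_k/\psi$ whose premises are theorems of $T$.
\begin{itemize}
\item $\CA$ is the class of provability predicates of $T$ satisfying $\Lambda$.
\item $\CS$ is the class of $\Sigma_1$ members of $\CA$.
\item When $\Ros\in\Lambda$, $\CR$ is the class of Rosser predicates in $\CA$ such that $\PA\vdash\bigwedge_i\tri\varphi_i\to\tri\psi$ for every instance.
\end{itemize}
For a class $\mathcal C$, let $\PL_U(\mathcal C)$ be the set of all $A$ such that $U\vdash f(A)$ for every interpretation $f$ based on a member of $\mathcal C$.
\end{defn}

The extra requirement in the definition of $\CR$ is automatic for rules without premises, and by Fact \ref{ros} also for $\Nec$ and $\Ros$. So it is no restriction in the cases studied in \cite{Kur24}.

\section{The logics $L_\tau$}\label{logics}

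For a finite set $X$ of modal formulas, write $X\vdash_0A$ if $A$ is derivable from $X$ by t.c.\ and substitution instances of the rules in $\Lambda$. Substitution in members of $X$ is not allowed. A \emph{fixed-point system} is a finite set
\[
\Delta=\{q_1\leftrightarrow E_1,\dots,q_l\leftrightarrow E_l\},
\]
where $q_1,\dots,q_l$ are distinct variables that occur in $E_1,\dots,E_l$ only inside the scope of $\Box$. Write $X\vdash_*A$ if $X\cup\Delta\vdash_0A$ for some such $\Delta$ whose variables $q_i$ occur neither in $X$ nor in $A$. The $q_i$ can always be renamed to avoid any further finite set of variables.

Our logics are indexed by the \emph{types} $0<1<2<\cdots<\omega<\tD<\tS$. The last two are named after the logics of Japaridze and Solovay. In the next definition, $+$ means union followed by closure under t.c.\ only.

\begin{defn}
Let $L_0=\{A\mid\emptyset\vdash_*A\}$, and let
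\begin{align*}
L_1&=\{\neg\Box\bot\}+\{\textstyle\bigwedge_{C\in X}\Box C\to\Box A\mid X\vdash_*A\},\\
L_{n+1}&=L_1+\{\neg\Box\neg A\mid A\in L_n\}\qquad(n\ge1),\\
L_\omega&=\textstyle\bigcup_{n\ge1}L_n,\\
L_\tD&=L_1+\{\Box A\to A\mid A\text{ is modalized}\},\\
L_\tS&=L_1+\{\Box A\to A\mid A\text{ is any formula}\}.
\end{align*}
\end{defn}

By induction, $L_n\subseteq L_{n+1}$ for $n\geq1$. A valuation $v$ satisfies $L_1$ iff $\Gamma_v$ is consistent and closed under $\vdash_*$. By compactness, for $n\ge1$,
\begin{equation}\label{step}
v\models L_{n+1}\iff v\models L_1\text{ and some valuation satisfies }L_n\cup\Gamma_v.
\end{equation}

On the arithmetical side, let $\Rf_n$ be $\neg\tri^n\bot$, and let $\Rf_\omega=\{\Rf_n\mid n<\omega\}$. Let $\Rf_\tD$ and $\Rf_\tS$ consist of the sentences $\tri\varphi\to\varphi$ for $\Sigma_1$ sentences $\varphi$ and for all sentences $\varphi$, respectively. Over $\PA$, each of these principles implies the earlier ones.

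\begin{defn}
Let $\beta(U)$ be the greatest type $\tau$ such that $U\vdash\Rf_\tau$. Let $\alpha(U)=0$ if some true $\Pi_1$ sentence is unprovable in $U$. Otherwise let
\[
\alpha(U)=\begin{cases}
1&\text{if $T$ is not $\Sigma_1$-sound},\\
\tD&\text{if $T$ is $\Sigma_1$-sound and $U$ does not contain $T$},\\
\tS&\text{if $T$ is $\Sigma_1$-sound and $U$ contains $T$}.
\end{cases}
\]
\end{defn}

\begin{thm}[The classification theorem]\label{main}
For all $T$, $U$, and $\Lambda$ as above:
\begin{enumerate}
\item $\PL_U(\CA)=L_0$.
\item $\PL_U(\CS)=L_{\alpha(U)}$.
\item If $\Ros\in\Lambda$, then $\PL_U(\CR)=L_{\beta(U)}$.
\item Suppose that $U$ is r.e.\ and $\bot\notin L_0$. For each of these classes $\mathcal C$, there is an interpretation $f$ based on a member of $\mathcal C$ such that $\PL_U(\mathcal C)=\{A\mid U\vdash f(A)\}$.
\end{enumerate}
\end{thm}

The proof occupies Sections \ref{sound}--\ref{compl}. It uses the following finite countermodels. Put $r=\tau-1$ if $1\le\tau<\omega$, put $r=1$ if $\tau\in\{\omega,\tD\}$, and put $r=0$ if $\tau\in\{0,\tS\}$.

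\begin{defn}
For $\tau\ne0$, a \emph{$\tau$-diagram for $A$} consists of $A$ and truth assignments $v_0,\dots,v_r$ to the variables and boxed formulas in $\Sub(A)$. Writing $X_i=\{B\mid\Box B\in\Sub(A),\ v_i\models\Box B\}$, we require:
\begin{itemize}
\item $v_0\not\models A$;
\item $X_i\subseteq X_{i+1}$ and $v_{i+1}\models X_i$ for $i<r$;
\item $v_r\models X_r$ if $\tau\ge\omega$, and $X_0=X_1$ if $\tau=\tD$.
\end{itemize}
Its \emph{pairs} are the $(X_i,\bot)$, and the $(X_i,B)$ with $\Box B\in\Sub(A)$ and $B\notin X_i$. A \emph{$0$-diagram for $A$} consists of $A$ alone; it has $X_0=\emptyset$ and the single pair $(\emptyset,A)$. A diagram is \emph{correct} if $X\nvdash_*B$ for each of its pairs $(X,B)$.
\end{defn}

\begin{lem}\label{diagram}
If $A\notin L_\tau$, then $A$ has a correct $\tau$-diagram, and $\bot\notin L_0$.
\end{lem}
\begin{proof}
The second assertion follows from the first, and the case $\tau=0$ is trivial. In the other cases the $v_i$ will be restrictions of valuations satisfying $L_1$, which ensures correctness. Choose $v_0\models L_\tau\cup\{\neg A\}$. For $\tau=\tS$ this already gives a diagram.

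For finite $\tau$, use \eqref{step} to find $v_i\models L_{\tau-i}$ with $v_{i+1}\models\Gamma_{v_i}$. If $B\in X_i$, then $\Box B\in\Gamma_{v_i}$ by $\Nec$, and so $B\in X_{i+1}$.

For $\tau=\omega$, take a correct $n$-diagram with $n$ so large that $X_i=X_{i+1}$ for some $i$, and keep only $v_0$ and $v_{i+1}$.

For $\tau=\tD$, take a valuation $v_1\models\Gamma_{v_0}$ that agrees with $v_0$ on all boxed formulas. If there were none, compactness would give a modalized $E\in\Gamma_{v_0}$ with $v_0\not\models E$, contrary to $v_0\models\Box E\to E$.
\end{proof}

In the rest of this section, $\Lambda$ consists of $\Nec$ and any subset of $\{\mathsf4,\Ros\}$. We show that fixed points can then be dispensed with, and that the logics $L_\tau$ are distinct.

\begin{prop}\label{elim}
For these four sets $\Lambda$, the relations $\vdash_*$ and $\vdash_0$ coincide.
\end{prop}
\begin{proof}
Let $D_1,\dots,D_n$ be a derivation of $A$ from $X\cup\Delta$ witnessing $X\vdash_*A$. Call a formula \emph{new} if it contains some $q_i$, and \emph{old} otherwise. Let $\Gamma$ be the set of old formulas $B$ with $X\vdash_0B$. We must show $A\in\Gamma$, so we may assume that $\Gamma$ is consistent.

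Let $v$ be any valuation of the old formulas satisfying $\Gamma$, and let $0\le j<n$. Extend $v$ to $v^j$ as follows. A new formula $\Box B$ is false iff $\neg\Box^kB$ is among $D_1,\dots,D_j$ for some $k\ge0$. Each $q_i$ then receives the value of $E_i$. We prove by induction on $j$ that every such $v^j$ satisfies $D_1,\dots,D_{j+1}$.

By the induction hypothesis, $D_1,\dots,D_j$ are jointly consistent and the old ones lie in $\Gamma$. We first show that if $v^j$ falsifies a new formula $\Box B$, then $\neg B$ is among $D_1,\dots,D_j$. Let $D_{i+1}$, with $i<j$, be the earliest line of the form $\neg\Box^kB$. If $k\ge1$, then $v^i\models D_{i+1}$ yields an earlier line of this form. Hence $k=0$.

It follows that $v^j$ satisfies the new conclusions of $\Nec$ among $D_1,\dots,D_{j+1}$. By its definition, it satisfies the new conclusions of $\Ros$ among these lines, all new instances of $\mathsf4$, and $\Delta$. The members of $X$ and the old conclusions of rules lie in $\Gamma$. The remaining lines follow by t.c. This completes the induction, and $j=n-1$ gives $A\in\Gamma$.
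\end{proof}

Thus $L_0$ is $\N$, $\NF$, $\NR$, or $\NRF$, and we write $\N_\tau$, $\NF_\tau$, $\NR_\tau$, or $\NRF_\tau$ for $L_\tau$. Moreover, $L_1$ is the closure under t.c.\ of the formulas $\Box A$ for tautologies $A$ and of
\[
\neg\Box\bot,\qquad\Box(A\to B)\to(\Box A\to\Box B),\qquad\Box A\to\Box\Box A,
\]
together with $\Box(\Box A\to\Box\Box A)$ if $\mathsf4\in\Lambda$, and $\Box\neg A\to\Box\neg\Box A$ if $\Ros\in\Lambda$.

\begin{prop}\label{strict}
For these four sets $\Lambda$, if $\tau<\tau'$ then $L_\tau\subsetneq L_{\tau'}$.
\end{prop}
\begin{proof}
Call a consistent set closed under $\vdash_0$ a \emph{$\Lambda$-theory}. If $\Gamma_v$ is a $\Lambda$-theory, then so is $\Gamma_v^-=\{A\in\Gamma_v\mid v\models A\}$, by Definition \ref{dc}. In particular $v\models L_0$, and hence $L_0\subseteq L_1$. If $v_0\models L_\tD$, the proof of Lemma \ref{diagram} gives $v_1\models L_1$ with $v_1\models\Gamma_{v_1}=\Gamma_{v_0}$. By \eqref{step}, both valuations satisfy $L_\omega$. So $L_\omega\subseteq L_\tD$. The other inclusions are clear.

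For strictness, evaluate formulas in the subsets of $\{a,b\}$. Give a variable $p$ the value $\{a\}$, and let $\Box$ send $\emptyset$ to $\emptyset$ and all other sets to $\{a,b\}$. The formulas with value $\{a,b\}$ form a $\Lambda$-theory containing $E=\Box p\land\Box\neg p$. Choose valuations $w_n$ such that $\Gamma_{w_1}$ is this theory and $\Gamma_{w_{n+1}}=\Gamma_{w_n}^-$. By induction and \eqref{step}, $w_n\models L_n\cup\{\Box^nE\}$. Thus $\neg\Box^nE\notin L_n$ for all $n\ge0$. On the other hand, $\neg E\in L_1$, and so $\neg\Box^nE\in L_{n+1}$ by induction.

Finally, let $w$ make $p$ true and give each $\Box B$ the value of $B$. Then $w\models L_\tS$. Let $w'$ agree with $w$ on boxed formulas and make $p$ false. It satisfies $L_\tD$ but not $\Box p\to p$. A valuation $v$ with $\Gamma_v=\Gamma_{w'}^-$ satisfies $L_\omega$ by \eqref{step}, with witness $w$, and it falsifies $\Box\Box p\to\Box p\in L_\tD$.
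\end{proof}

\section{Arithmetical soundness}\label{sound}

We return to an arbitrary $\Lambda$.

\begin{lem}\label{fp}
Let $f$ be based on $\PR\in\CA$, and let $X\vdash_*A$.
\begin{enumerate}
\item If $T$ proves all members of $f(X)$, then $T\vdash f(A)$. If $X=\emptyset$, then $\PA\vdash f(A)$.
\item If $\PR\in\CR$, then $\PA\vdash\bigwedge_{C\in X}\tri f(C)\to\tri f(A)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Delta$ witness $X\vdash_*A$. The $q_i$ occur in the $E_j$ only under $\Box$. So the simultaneous diagonal lemma lets us redefine the sentences $f(q_i)$ so that $\PA$ proves all members of $f(\Delta)$. This changes neither $f(X)$ nor $f(A)$. All the assertions now follow by induction on the derivation of $A$ from $X\cup\Delta$.
\end{proof}

\begin{thm}[Arithmetical soundness]\label{soundness}
We have $L_0\subseteq\PL_U(\CA)$ and $L_{\alpha(U)}\subseteq\PL_U(\CS)$. If $\Ros\in\Lambda$, then $L_{\beta(U)}\subseteq\PL_U(\CR)$.
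\end{thm}
\begin{proof}
Lemma \ref{fp}.1 covers every case in which the logic is $L_0$. For the other cases, note that if $\PR$ is $\Sigma_1$ and $A$ is modalized, then $f(A)$ is equivalent to a conjunction of implications between $\Sigma_1$ sentences. Reflection for $\Sigma_1$ sentences extends to such sentences, because $\PA\vdash\tri(\sigma\to\sigma')\land\sigma\to\tri\sigma'$ for $\Sigma_1$ sentences $\sigma,\sigma'$.

Let $\PR\in\CS$, $\alpha(U)\ne0$, and $M\models U$. The $\Sigma_1$ sentences holding in $M$ are the true ones, so $M\models f(\Box A)$ iff $T\vdash f(A)$. By Lemma \ref{fp}.1, $M\models f(L_1)$. If $T$ is $\Sigma_1$-sound, the remark above gives $M\models f(L_\tD)$. If $M\models T$, then $M\models f(L_\tS)$.

Let $\PR\in\CR$. Fact \ref{ros} and Lemma \ref{fp}.2 show that $\PA+\Rf_1$ proves $f(L_1)$. Suppose that $n\ge1$ and $\PA+\Rf_n\vdash f(A)$. Then $\PA\vdash\tri\neg f(A)\to\tri^{n+1}\bot$, and so $\PA+\Rf_{n+1}\vdash f(\neg\Box\neg A)$. Hence $\PA+\Rf_\tau$ proves $f(L_\tau)$ for $\tau\le\omega$. For $\tau\in\{\tD,\tS\}$, use Fact \ref{ros} and the remark above.
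\end{proof}

\section{Construction of the provability predicates}\label{constr}

The predicates will copy $T$-provability until $T$ excludes a pattern of truth values that the conditions imposed so far still allow. They then adopt that pattern, which makes $T$ inconsistent. Correctness of a diagram is a $\Pi_1$ property and may fail inside a nonstandard model. We therefore impose the instances of $\Lambda$ gradually, subject to a finite test, which we define first.

Let $\PR(x)$ and $\Val(x)$ be formulas with the free variable $x$, beginning with $\exists$ and $\forall$ respectively. Let $f$ be the interpretation based on $\PR$ with $f(p_j)=\Val(\num j)$.

We regard arithmetical formulas as propositional formulas. Here $0=1$ is falsum, and all other atomic or quantified formulas are atoms. The atoms $\PR(\gn{\varphi})$ and $\Val(\num j)$ are \emph{controlled}, and the others are \emph{free}. Every $f(A)$ is a Boolean combination of controlled atoms. An \emph{assignment} gives truth values to the controlled atoms, making all but finitely many true. It \emph{extends to} a finite set $P$ of formulas if it satisfies $P$ for some choice of values of the free atoms.

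Fix finite sets $\emptyset=R_0\subseteq R_1\subseteq\cdots$, primitive recursively in the index and the code of $\PR$, whose union is the set of instances of $\Lambda$ for $\PR$. We arrange that $\PA$ proves that the sequence is increasing and that all conclusions are Boolean combinations of controlled atoms.

\begin{defn}\label{threat}
Let $X\cup\{B\}$ be a finite set of modal formulas. Let $G$ be the least set that contains $f(X)$, $f(B)$, and the formulas in $R_k$, and is closed under taking Boolean components and under passing from $\PR(\gn{\varphi})$ to $\varphi$. This set is finite. Form $R_k^+$ by adding to $R_k$, for every $\PR(\gn{\varphi})\in G$, the inference $\varphi/\PR(\gn{\varphi})$, and also $\neg\varphi/\neg\PR(\gn{\varphi})$ if $\Ros\in\Lambda$.

We say that $R_k$ \emph{threatens} $(X,B)$ if there are distinct $I_1,\dots,I_s\in R_k^+$, with $s\ge0$, such that:
\begin{itemize}
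\item[(a)] for $1\le j\le s$, every assignment satisfying $f(X)$ and the conclusions of $I_1,\dots,I_{j-1}$ extends to the set of all premises of $I_1,\dots,I_j$;
\item[(b)] every assignment satisfying $f(X)$ and the conclusions of $I_1,\dots,I_s$ satisfies $f(B)$.
\end{itemize}
\end{defn}

Only atoms in $G$ matter, so this relation is primitive recursive.

\begin{lem}\label{nothreat}
If $R_k$ threatens $(X,B)$, then $X\vdash_*B$.
\end{lem}
\begin{proof}
For each truth assignment $u$ to the controlled atoms in $G$, choose an extension $t_u$ to all atoms in $G$ that satisfies the premises of the longest possible initial segment of $I_1,\dots,I_s$. For each free atom $\theta\in G$, let $\varepsilon_\theta$ be a Boolean combination of controlled atoms in $G$ whose value under each $u$ is $t_u(\theta)$. Put $\Theta=\{\theta\leftrightarrow\varepsilon_\theta\mid\theta\in G\text{ is a free atom}\}$. Any truth assignment satisfying $\Theta$ agrees on $G$ with some $t_u$. By (a), the premises of $I_j$ are therefore t.c.'s of $\Theta$, $f(X)$, and the conclusions of $I_1,\dots,I_{j-1}$.

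Now translate into the modal language. Let $\sharp$ commute with the connectives, and put
\[
\PR(\gn{\varphi})^\sharp=\Box\varphi^\sharp,\qquad\Val(\num j)^\sharp=p_j,\qquad\theta^\sharp=q_\theta,
\]
with distinct fresh variables $q_\theta$ for the free atoms in $G$. Then $f(C)^\sharp=C$ for $C\in X\cup\{B\}$. Each $I_j^\sharp$ is a substitution instance of a rule of $\Lambda$, and $\Theta^\sharp$ is a fixed-point system. From $X\cup\Theta^\sharp$ we derive the conclusions of $I_1^\sharp,\dots,I_s^\sharp$ in turn, and then $B$ by (b).
\end{proof}

We build two pairs $(\PR_e,\Val_e)$ at once, one for each \emph{side} $e\in\{0,1\}$. Only one side is needed to produce an inconsistency, so the other remains free to falsify a given formula. The notions above apply to each side separately, and we usually omit $e$. The construction has the following parameters:
\begin{itemize}
\item a type $\tau$, with its number $r$;
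\item sentences $\sigma_0,\dots,\sigma_r$, which are $\Sigma_1$ unless $\tau=\tD$, and where $\sigma_0$ is $0=0$;
\item for each side and stage, a finite list of \emph{offered} $\tau$-diagrams, given primitive recursively in the stage and the codes of the formulas being built.
\end{itemize}
Let $\lambda_i$ be $\sigma_i\land\bigwedge_{i<j\le r}\neg\sigma_j$. Provably, exactly one $\lambda_i$ holds. Let $i(m)$ be the greatest $i\le r$ such that $i=0$ or $\sigma_i$ has a witness $\le m$; for $\tau=\tD$ put $i(m)=0$. Let $P_m$ be the set of formulas with a $T$-proof $<m$.

Each side has a counter $k$, initially $0$, and may accept one diagram. Its \emph{protected} pairs are $(\emptyset,\bot)$ and the pairs of its accepted diagram, if there is one.

\medskip\noindent\textsc{Procedure.} At stage $m$, each side performs Steps 1--3. Then Step 4 is performed.
\begin{enumerate}
\item If the side has no diagram yet, it accepts the first offered diagram, if any, none of whose pairs is threatened by $R_k$.
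\item If $R_{k+1}$ threatens no protected pair, the counter increases by $1$.
\item Let $Y_m$ be the set $X_{i(m)}$ of the accepted diagram, or $\emptyset$ if there is none. Let $H_m$ consist of
\begin{itemize}
\item the members of $f(Y_m)$;
\item the conclusions of the instances in $R_k$ whose premises lie in $P_m$;
\item $\PR(\gn{\varphi})$ for $\varphi\in P_m$;
\item $\neg\PR(\gn{\varphi})$ for $\neg\varphi\in P_m$, provided $\Ros\in\Lambda$.
\end{itemize}
\item If on both sides every assignment satisfying $H_m$ extends to $P_{m+1}$, go to stage $m+1$. Otherwise the procedure \emph{stops}, and we say that the first side on which this fails \emph{causes} the stop. That side selects an assignment that satisfies its $H_m$ and does not extend to $P_{m+1}$. The other side selects an assignment satisfying its own $H_m$. If it has accepted a diagram for $A$, it selects one falsifying $f(A)$ whenever possible.
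\end{enumerate}
Selections are made by least code, and all searches are bounded. If the other side's $H_m$ is unsatisfiable, it selects the constantly true assignment; Lemma \ref{invariant} shows that this does not occur. The sets $Y_m$ and $H_m$ increase with $m$, and the current $R_k$ never threatens a protected pair.

\medskip
We now specify the formulas of each side. Write $u$ for the assignment that the side selects if the procedure stops. The formula $\Val(j)$, prefixed by a vacuous universal quantifier, says:
\begin{quote}
either the procedure stops and $u\models\Val(\num j)$, or it never stops, a diagram is accepted, and $v_i\models p_j$ for the $i$ such that $\lambda_i$ holds.
\end{quote}
The second alternative counts as false if $\tau=0$ or $v_i$ is undefined at $p_j$.

To define $\PR$ we use a primitive recursive function $g$. If the procedure does not stop at any stage $\le m$, then $g(m)$ is the formula of which $m$ is a $T$-proof, or $0$ if there is none. If it stops at stage $m$, let $Z$ be the finite set $\{\varphi\mid u\not\models\PR(\gn{\varphi})\}$ and continue as follows.
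\begin{itemize}
\item If $\Ros\notin\Lambda$, then $g(m),g(m+1),\dots$ list the formulas outside $Z$. We let $\PR(x)$ be $\exists y\,(\Fml(x)\land g(y)=x)$.
\item If $\Ros\in\Lambda$, then $g(m),g(m+1),\dots$ list first the formulas $\neg\varphi$ with $\varphi\in Z$ in decreasing order of codes, and then all formulas in increasing order. We let $\PR$ be the Rosser formula obtained by taking $g(y)=x$ for $\Prf(x,y)$.
\end{itemize}
Each stage is primitive recursive in the codes of the four formulas $\PR_e,\Val_e$, so the usual diagonal construction supplies the self-reference. By the \emph{actual run} we mean the run of the procedure in the standard model.

\begin{lem}\label{invariant}
$\PA$ proves the following for each side. If stage $m$ is reached, then $P_m$ and $H_m$ are propositionally satisfiable. Moreover, if $(X,B)$ is protected at stage $m$ and $Y_m\subseteq X$, then $f(B)$ is not a t.c.\ of $H_m$.
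\end{lem}
\begin{proof}
Argue in $\PA$. It suffices to derive the last assertion from the satisfiability of $P_m$. Indeed, $(Y_m,\bot)$ is protected, so $H_m$ is then satisfiable. If stage $m+1$ is reached, it follows that $P_{m+1}$ is satisfiable. Since $P_0=\emptyset$, induction finishes the proof.

So let $P_m$ be satisfiable, and suppose that $f(B)$ is a t.c.\ of $H_m$. Let $k$ be the current counter, and take $G$ and $R_k^+$ from Definition \ref{threat}. We claim that for $l\le m$:
\begin{itemize}
\item[$(*)$] an assignment satisfying $f(X)$ and the conclusions of all members of $R_k^+$ with premises in $P_l$ can be changed outside $G$ so as to satisfy $H_l$.
\end{itemize}
To see this, declare an atom $\PR(\gn{\varphi})\notin G$ false iff $\neg\varphi\in P_l$. Since $P_l$ is satisfiable, this satisfies the members of $H_l$ of the last two kinds whose atoms lie outside $G$. All other members of $H_l$ involve only atoms in $G$, and they hold by assumption.

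List the members of $R_k^+$ with premises in $P_m$ as $I_1,\dots,I_s$, ordered by the least $l$ such that $P_l$ contains their premises. We check condition (a). If $I_j$ has no premises, neither have its predecessors, and there is nothing to prove. Otherwise its premises are first contained in $P_{l+1}$ for some $l<m$, and all members of $R_k^+$ with premises in $P_l$ precede it. By $(*)$, an assignment as in (a) agrees on $G$ with one satisfying $H_l$. The procedure did not stop at stage $l$, so the latter extends to $P_{l+1}$. The premises of $I_1,\dots,I_j$ lie in $P_{l+1}$ and involve only atoms in $G$, so (a) holds. Condition (b) follows from $(*)$ with $l=m$. Hence $R_k$ threatens a protected pair, a contradiction.
\end{proof}

For a Boolean combination $\chi$ of controlled atoms, let $\In(\chi)$ be the $\Sigma_1$ sentence saying that $\chi\in H_m$ for some stage $m$ that is reached.

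\begin{lem}\label{basic}
$\PA$ proves the following for each side.
\begin{enumerate}
\item If the procedure stops, then $\PR$ and $\Val$ have the truth values that $u$ gives to the corresponding controlled atoms.
\item The procedure stops iff $\neg\Con$.
\item If $\Con$, then $\PR$ and $\Prov_T$ hold of the same formulas.
\item $\In(\chi)$ implies both $\neg\Con\to\chi$ and $\tri(\neg\Con\to\chi)$.
\end{enumerate}
\end{lem}
\begin{proof}
1. For $\Val$ this is the definition. Suppose that the procedure stops at stage $m$. The formulas listed by $g$ before $m$ are those in $P_m$, and $P_m\cap Z=\emptyset$ because $u\models H_m$. This settles the case $\Ros\notin\Lambda$.

Let $\Ros\in\Lambda$. If $\varphi\in Z$, then $\varphi\notin P_m$, and the decreasing order ensures that $\neg\varphi$ is listed before $\varphi$. So $\PR(\gn{\varphi})$ fails. If $\varphi\notin Z$, then $\neg\varphi\notin P_m$ because $u\models H_m$. Hence $\neg\varphi$ first appears in the increasing list, after $\varphi$, and $\PR(\gn{\varphi})$ holds.

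2. If the procedure never stops, every $P_m$ is satisfiable, so $\Con$ holds. Suppose that it stops at stage $m$, and consider the side causing the stop. By $\Sigma_1$-completeness, $T$ proves that the procedure stops and that this side selects $u$. Clause 1 is a theorem of $\PA$, so $T$ decides each controlled atom of $P_{m+1}$ in accordance with $u$. Since $u$ does not extend to $P_{m+1}$, the theory $T$ is inconsistent.

3. Under $\Con$, the formulas listed by $g$ are exactly the theorems of $T$, and these include no formula together with its negation.

4. The sets $H_m$ increase and $u$ satisfies the last one. So clauses 1 and 2 give $\PA\vdash\In(\chi)\to(\neg\Con\to\chi)$. Now use $\PA\vdash\In(\chi)\to\tri\In(\chi)$.
\end{proof}

\begin{lem}\label{member}
If the counter of a side is unbounded in the actual run, then its predicate $\PR$ belongs to $\CS$, and to $\CR$ when $\Ros\in\Lambda$.
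\end{lem}
\begin{proof}
Since $T$ is consistent, the actual run never stops. Thus $\PR$ is a $\Sigma_1$ provability predicate. If $\Ros\in\Lambda$, then $g$ lists all formulas after a stop, so $\PR$ is a Rosser predicate by Lemma \ref{basic}.2.

Let $\varphi_1,\dots,\varphi_l/\psi$ be an instance given by an interpretation $f'$, and let $\pi$ be $\bigwedge_i\tri\varphi_i$. In a model of $\PA+\Con+\pi$, consider the set of all $C$ for which $\PR(\gn{f'(C)})$ holds. By Lemma \ref{basic}.3, it is consistent, is closed under t.c., and contains the premises of the rule. It is also closed under $C\mapsto\Box C$, by $\Sigma_1$-completeness. Definition \ref{dc} therefore gives
\begin{equation}\label{con}
\PA\vdash\pi\to(\Con\to\psi).
\end{equation}
The instance lies in the current $R_k$ from some standard stage on. If $T$ proves all the $\varphi_i$, then $\pi$ and $\In(\psi)$ are true $\Sigma_1$ sentences. So $\PA\vdash\psi$ by \eqref{con} and Lemma \ref{basic}.4.

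Similarly, $\PA+\Con+\pi$ proves $\In(\psi)$, and hence $\tri(\neg\Con\to\psi)$. It also proves $\tri\pi$, and hence $\tri(\Con\to\psi)$ by \eqref{con}. As $\neg\Con$ implies $\tri\psi$ outright, $\PA\vdash\pi\to\tri\psi$.
\end{proof}

\section{Arithmetical completeness}\label{compl}

Call a model $M$ of $\PA$ \emph{suitable for $\tau$} in the following cases:
\begin{itemize}
\item $\tau<\omega$ and $M\models\neg\tri^\tau\bot\land\tri^{\tau+1}\bot$;
\item $\tau=\omega$ and $M\models\Con\land\tri\sigma\land\neg\sigma$ for some $\Sigma_1$ sentence $\sigma$;
\item $\tau=\tD$ and $M\models\Con\land\tri\sigma\land\neg\sigma$ for some sentence $\sigma$;
\item $\tau=\tS$ and $M\models\Con$.
\end{itemize}

\begin{thm}[Arithmetical completeness in a given model]\label{model}
Let $M$ be suitable for $\tau$. Let $\mathcal C$ be $\CR$ if $\Ros\in\Lambda$, and $\CS$ otherwise.
\begin{enumerate}
\item If $A\notin L_\tau$, then $M\models\neg f(A)$ for some $f$ based on a member of $\mathcal C$.
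\item If $\bot\notin L_0$, $U$ is r.e., and $M\models U$, then there is one $f$ based on a member of $\mathcal C$ such that $U\nvdash f(A)$ for all $A\notin L_\tau$.
\end{enumerate}
\end{thm}
\begin{proof}
For finite $\tau$, let $\sigma_i$ be $\tri^{\tau+1-i}\bot$ for $1\le i\le\tau$. For $\tau\in\{\omega,\tD\}$, let $\sigma_1$ be a sentence $\sigma$ witnessing suitability. We run the construction with $\sigma_0,\dots,\sigma_r$. The following claim holds whichever diagrams are offered, correct or not.

\begin{cl}\label{key}
If in the actual run the two sides accept diagrams for $A_0$ and $A_1$ respectively, then $M\models\neg f_0(A_0)\lor\neg f_1(A_1)$.
\end{cl}
\begin{proof}
Suppose first that $\tau=0$. Then $M\models\neg\Con$, so in $M$ the procedure stops at a nonstandard stage $m$. Let $e$ be the side that does not cause the stop. It protects $(\emptyset,A_e)$ and has $Y_m=\emptyset$. By Lemma \ref{invariant}, it selects an assignment falsifying $f_e(A_e)$. By Lemma \ref{basic}.1, $M\models\neg f_e(A_e)$.

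Now let $\tau\ne0$. We work on side $0$ and write $A$ for $A_0$. The acceptance of its diagram is provable in $\PA$. Let $\gamma_i$ be the conjunction of $f(X_i)$. For $i\le r$ we show
\begin{align}
\PA&\vdash\sigma_i\to\tri(\neg\Con\to\gamma_i),\label{top}\\
\PA&\vdash\Con\land\lambda_i\land\tri\gamma_i\to\text{``$f$ agrees with $v_i$ on $\Sub(A)$''}.\label{agree}
\end{align}
The quoted sentence is the conjunction, over $B\in\Sub(A)$, of $f(B)$ or $\neg f(B)$ according to the value of $B$ under $v_i$.

The conclusion of \eqref{top} is trivial under $\neg\Con$. Under $\Con\land\sigma_i$, we have $f(X_i)\subseteq H_m$ for large $m$, and Lemma \ref{basic}.4 applies. For $\tau=\tD$, recall here and below that $X_0=X_1$.

For \eqref{agree}, assume the antecedent in $\PA$. Variables are handled by the definition of $\Val$. Let $\Box B\in\Sub(A)$. By Lemma \ref{basic}.3, $f(\Box B)$ is equivalent to $\tri f(B)$. If $B\in X_i$, this follows from $\tri\gamma_i$. Suppose that $B\notin X_i$ and $\tri f(B)$. Choose $m$ beyond the stage of acceptance with $f(B)\in P_{m+1}$. The procedure does not stop at $m$, and $f(B)$ involves only controlled atoms, so $f(B)$ is a t.c.\ of $H_m$. But $(X_i,B)$ is protected, and $\lambda_i$ gives $Y_m\subseteq X_i$. This contradicts Lemma \ref{invariant} and proves \eqref{agree}.

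By suitability, $M\models\Con\land\lambda_0$. Since $v_0\not\models A$, it remains by \eqref{agree} to show $M\models\tri\gamma_0$. We use the following observation for $i<r$:
\begin{itemize}
\item[$(\dagger)$] if $\PA\vdash\sigma_j\to\tri\gamma_j$ whenever $i<j\le r$, then $\PA\vdash\sigma_i\land\tri\sigma_{i+1}\to\tri\gamma_i$.
\end{itemize}
Indeed, under $\Con\land\sigma_{i+1}$, some $\lambda_j$ with $j>i$ holds, and $v_j\models X_i$. So \eqref{agree} gives $\PA\vdash\sigma_{i+1}\to(\Con\to\gamma_i)$. Apply $\tri$ to this implication and use \eqref{top}.

\emph{Case 1: $\tau<\omega$.} Here $\sigma_{r+1}$ is $\tri\bot$, so $(\dagger)$ also holds for $i=r$, directly by \eqref{top}. For $1\le i\le r$, the sentence $\sigma_i$ is $\tri\sigma_{i+1}$. Downward induction with $(\dagger)$ gives $\PA\vdash\sigma_i\to\tri\gamma_i$ for $1\le i\le r$, and then $\PA\vdash\tri\sigma_1\to\tri\gamma_0$. The sentence $\tri\sigma_1$ is $\tri^{\tau+1}\bot$, which holds in $M$.

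\emph{Case 2: $\tau\ge\omega$.} Since $v_r\models X_r$, \eqref{agree} gives $\PA\vdash\Con\land\sigma_r\to(\tri\gamma_r\to\gamma_r)$. The formalized L\"ob theorem yields
\begin{equation}\label{lob}
\PA\vdash\tri\sigma_r\land\tri(\neg\Con\to\gamma_r)\to\tri\gamma_r.
\end{equation}
If $\tau\in\{\tD,\tS\}$, then $\gamma_r$ is $\gamma_0$ and $M\models\tri\sigma_r$. So \eqref{lob}, together with \eqref{top} for $i=0$, gives $M\models\tri\gamma_0$. If $\tau=\omega$, then $\sigma_1$ is $\Sigma_1$, so \eqref{top} and \eqref{lob} give $\PA\vdash\sigma_1\to\tri\gamma_1$. Now $(\dagger)$ and $M\models\tri\sigma_1$ give $M\models\tri\gamma_0$.
\end{proof}

For clause 1, offer both sides one correct $\tau$-diagram for $A$, given by Lemma \ref{diagram}. By Lemma \ref{nothreat}, it is accepted at stage $0$ and both counters are unbounded in the actual run. Both predicates lie in $\mathcal C$ by Lemma \ref{member}, and Claim \ref{key} applies.

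For clause 2, fix a primitive recursive enumeration of the theorems of $U$. At stage $m$, offer side $e$ every $\tau$-diagram with code $\le m$ for a formula $A$ such that $f_e(A)$ is among the first $m$ theorems. If both sides accepted diagrams in the actual run, Claim \ref{key} would contradict $M\models U$. So some side $e$ never accepts one. It protects only $(\emptyset,\bot)$, so its counter is unbounded by Lemma \ref{nothreat}, and $\PR_e\in\mathcal C$. If $U\vdash f_e(A)$ for some $A\notin L_\tau$, then a correct diagram for $A$ would eventually be offered to this side. By Lemma \ref{nothreat}, the side would accept a diagram, a contradiction. Thus $f_e$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{soundness}, in clauses 1--3 it remains to refute each formula outside the stated logic in some model of $U$.

\emph{Clause 3.} By the maximality of $\beta(U)$, some model of $U$ is suitable for $\beta(U)$. Apply Theorem \ref{model}.1.

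\emph{Clause 2.} If $\alpha(U)=\tS$, every model of $U$ is suitable for $\tS$. If $\alpha(U)=\tD$, a model of $U$ that falsifies a theorem of $T$ is suitable for $\tD$. In both cases Theorem \ref{model}.1 applies.

In the other two cases we change the presentation of $T$, which does not affect $\CS$. Given a false $\Sigma_1$ sentence $\sigma$, count $\num n\ne\num n$ as an additional axiom whenever $n$ is a witness of $\sigma$. This is a primitive recursive presentation of the same theory, and its standard predicate $\tri'$ satisfies
\[
\PA\vdash\tri'\varphi\leftrightarrow(\tri\varphi\lor\sigma).
\]
If $\alpha(U)=0$, choose a false $\sigma$ that holds in some $M\models U$. Then $M\models\tri'\bot$. If $\alpha(U)=1$, choose a false $\sigma$ provable in $T$. Then every $M\models U$ satisfies $\neg\tri'\bot\land\tri'\tri'\bot$. In either case $M$ is suitable for $\alpha(U)$ with respect to the new presentation, and Theorem \ref{model}.1 applies again.

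\emph{Clause 4.} For $\CR$ and $\CS$, use Theorem \ref{model}.2 in the arguments just given. A consistent r.e.\ theory $U$ has $\alpha(U)=0$, so the interpretation obtained for $\CS$ also serves for $\CA$.

\emph{Clause 1.} Let $A\notin L_0$ and $M\models U$. If $M\models\neg\Con$, use Theorem \ref{model}.1 with $\tau=0$. Suppose that $M\models\Con$. Run the procedure with $\tau=0$, offering the $0$-diagram for $A$, but define $\PR$ and $\Val$ differently, as follows.

Enumerate the controlled atoms, and view a binary string as giving values to an initial segment of them. Call the string \emph{viable} if, for every stage $m$ that is reached, some assignment continuing it satisfies $H_m\cup\{\neg f(A)\}$. This is a $\Pi_1$ property. The diagram is accepted at stage $0$, so by Lemma \ref{invariant}, $\PA$ proves that the empty string is viable. As the $H_m$ increase, $\PA$ also proves that every viable string has a viable one-step extension. The lexicographically least viable strings of each length therefore form a $\Sigma_2$-definable branch, which provably satisfies $\neg f(A)$ and every $H_m$. Let $\PR$ and $\Val$ follow the selected assignment if the procedure stops, and follow this branch otherwise.

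Lemmas \ref{nothreat} and \ref{invariant} do not depend on what $\PR$ and $\Val$ say. Lemma \ref{basic}.1 now holds by definition, and Lemma \ref{basic}.2 follows as before. Hence $M\models\neg f(A)$. Also, the actual run never stops, its counters are unbounded, and $\PA$ proves every member of each of its sets $H_m$. So $\PA$ proves $\PR(\gn{\varphi})$ for every theorem $\varphi$ of $T$, as well as the conclusion of every instance with $T$-provable premises.

It remains to show that $\PA\vdash\PR(\gn{\varphi})$ implies $T\vdash\varphi$. If $\PR(\gn{\varphi})\in P_{m+1}$, then it is a t.c.\ of $H_m$, since the actual run does not stop at $m$. Make each atom $\PR(\gn{\chi})$ true iff $T\vdash\chi$. The set of theorems of $T$ is consistent and is closed under t.c.\ and under $\chi\mapsto\PR(\gn{\chi})$. By Definition \ref{dc} and $Y_m=\emptyset$, these truth values satisfy $H_m$. Therefore $T\vdash\varphi$, and $\PR\in\CA$.
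\end{proof}

The predicate in the last argument is $\Sigma_2$. So clause 1 also holds for the $\Sigma_n$ members of $\CA$, for each $n\ge2$.

In \cite{Kur24}, the condition $\mathbf{D3}$ is required to be provable in $T$ rather than in $\PA$. When $U$ contains $T$, Theorem \ref{main} holds equally with $T\vdash\psi$ in place of $\PA\vdash\psi$ in Definition \ref{classes}. Indeed, Lemma \ref{fp}.1 then gives $T\vdash f(A)$ for $A\in L_0$, the rest of the soundness proof is unchanged, and completeness passes to larger classes.

Propositions \ref{elim} and \ref{strict} now give the exact range of metatheories in which Kurahashi's four logics remain complete.

\begin{cor}
The logic of all provability predicates of $T$ relative to $U$ is always $\N$. The logic of all $\Sigma_1$ provability predicates is $\N$ iff some true $\Pi_1$ sentence is unprovable in $U$. The logic of all Rosser predicates is $\NR$ iff $U\nvdash\Con$. The same statements hold with $\NF$ and $\NRF$ for predicates satisfying $\mathsf4$.
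\end{cor}

Taking $U=\TA$ answers Q1 for every $T$.

\begin{cor}
The modal formulas that are true under all interpretations based on $\Sigma_1$ provability predicates of $T$, or on Rosser predicates of $T$, form the following logics.
\begin{center}\upshape
\begin{tabular}{l|c|c}
The theory $T$ & $\Sigma_1$ & Rosser\\\hline
is sound & $\N_\tS$ & $\NR_\tS$\\
is $\Sigma_1$-sound but not sound & $\N_\tD$ & $\NR_\tD$\\
is not $\Sigma_1$-sound and proves no $\tri^n\bot$ & $\N_1$ & $\NR_\omega$\\
proves $\tri^n\bot$, with $n$ least & $\N_1$ & $\NR_n$
\end{tabular}
\end{center}
For predicates satisfying $\mathsf4$, replace $\N$ by $\NF$ and $\NR$ by $\NRF$.
\end{cor}

The assumption that $U$ is r.e.\ cannot be removed from Theorem \ref{main}.4. The variable-free formula $\Box\neg\Box\bot$ is true for Rosser predicates and false for $\Prov_T$. So for $\Lambda=\{\Nec\}$, neither it nor its negation lies in $\PL_\TA(\CS)$, whereas every single predicate makes one of the two true.

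\end{document}
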